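\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb N}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\LL}{\mathbb L}
\newcommand{\Aff}{\mathbb A}
\newcommand{\bfk}{\mathbf k}
\newcommand{\bfs}{\mathbf s}
\newcommand{\scS}{\mathscr S}
\newcommand{\calG}{\mathcal G}
\newcommand{\calD}{\mathcal D}
\newcommand{\Gr}{\operatorname{Gr}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\CH}{\mathit{CH}}

\begin{document}
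\title[A single determinant in algebraic cobordism]{Classes of resolutions and a single Damon--Kempf--Laksov determinant in algebraic cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hudson and Matsumura wrote the cobordism class of the standard resolution of a Schubert variety in a Grassmann bundle as an infinite linear combination of Schur determinants. We prove that the Schubert variety has another resolution whose class is a single determinant in the same Segre classes, and that the change of resolution is unavoidable. The result extends to vexillary loci. It is deduced from a description of the cobordism classes of all resolutions of an arbitrary variety.
\end{abstract}
\maketitle

\section{Introduction}

Let $E$ be a vector bundle of rank $e$ on a smooth variety $X$, with a flag $0=F^e\subset\dots\subset F^0=E$ and quotients $F_l=E/F^l$. Let $U$ be the tautological subbundle on $\Gr_d(E)$. A partition $\lambda$ of length $r\le d$ with $\lambda_1\le e-d$ determines the Schubert variety $X_\lambda\subset\Gr_d(E)$, on which $\dim(U\cap F^{\lambda_i-i+d})\ge i$ for $i\le r$. Damon \cite{Da} and Kempf--Laksov \cite{KL}, refining the Giambelli--Thom--Porteous formula, showed that the Chow class of $X_\lambda$ is one Schur determinant. It can be computed from the resolution $Y_\lambda\to X_\lambda$ that parametrises flags $D_1\subset\dots\subset D_r$ with $\dim D_i=i$ and $D_i\subset U\cap F^{\lambda_i-i+d}$.

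In the algebraic cobordism $\Omega^*$ of Levine and Morel \cite{LM}, a singular variety need not have a fundamental class, and the classes of its resolutions take its place. Hudson and Matsumura introduced Segre classes in $\Omega^*$ and proved in \cite[Theorem A]{HM} that
\begin{equation}\label{eqHM}
[Y_\lambda\to\Gr_d(E)]=\sum_{\bfs\in\NN^r}a_{\bfs}\det\Big(\scS_{\lambda_i+s_i+j-i}(i)\Big)_{1\le i,j\le r}.
\end{equation}
Here $\scS(i)=\scS\big((U-F_{\lambda_i-i+d})^\vee\big)$, and the $a_\bfs$ are the coefficients of a power series built from the universal formal group law. In connective $K$-theory the sum collapses to one determinant \cite[Corollary 4.8]{HM}.

Our aim is to obtain one determinant in cobordism itself, by choosing the resolution suitably. Put
\begin{equation}\label{eqG}
\beta=[\PP^1],\qquad \gamma=[\PP^1]^2-[\PP^2],\qquad
\calG_m(i)=\sum_{s\ge0}\binom{i-r}{s}(-\beta)^s\scS_{m+s}(i).
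\end{equation}

\medskip
\noindent{\bf Theorem A} ({\it cf.} Theorem \ref{thmDet}).
{\it For all $X$, $E$ and $\lambda$ there is a resolution $\widetilde Y_\lambda\to X_\lambda$ with
\[
[\widetilde Y_\lambda\to\Gr_d(E)]=\det\Big(\calG_{\lambda_i+j-i}(i)+\delta_{j,r-1}\,\gamma\,\calG_{\lambda_i+j-i+2}(i)\Big)_{1\le i,j\le r}.
\]
It is obtained by modifying $Y_\lambda$ over a subset of codimension at least $3$. If $E^\vee$ is globally generated, for instance if $\Gr_d(E)$ is a Grassmannian, there is also a resolution $\widetilde Y^\circ_\lambda\to X_\lambda$ with
\[
[\widetilde Y^\circ_\lambda\to\Gr_d(E)]=\det\Big(\calG_{\lambda_i+j-i}(i)\Big)_{1\le i,j\le r}.
\]}

The second formula is the connective $K$-theory formula of \cite{HM}, read in $\Omega^*$ without any change. Like \eqref{eqHM}, both formulas are independent of $e$, and they hold in every oriented cohomology theory. In a theory with $[\PP^1]=0$, the second one is just the term $\bfs=0$ of \eqref{eqHM}.

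The resolutions in Theorem A are not canonical. One would like to use $Y_\lambda$ itself, or a resolution that is an isomorphism over the smooth locus. Proposition \ref{propSharp} shows that neither is possible, even if the entries are replaced by other universal linear combinations of Segre classes. It also shows that the term containing $\gamma$ cannot be dropped for general $E$.

Let us compare this with earlier work. Single determinants are known in $K$-theory and connective $K$-theory, for Grassmannian loci \cite{HIMN} and for vexillary loci \cite{An,HM2}. In cobordism, \eqref{eqHM} was extended to vexillary loci in \cite[Theorem 6.1]{HM2}, again as an infinite sum. Our theorem covers these loci as well. Damon's resolution by partial flags is treated in \cite{NN}, and Bott--Samelson resolutions in \cite{HP,HMP}. The cobordism formulas in these papers each compute the class of a given resolution. We start from a class and ask whether some resolution represents it.

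This question has a complete answer. For a smooth variety $Y$, let $\kappa:\Omega^0(Y)\to\CH^2(Y)$ be the Landweber--Novikov operation given by
\begin{equation}\label{eqKappa}
\kappa[f:V\to Y]=-f_*\big((K_V-f^*K_Y)^2\big).
\end{equation}

\medskip
\noindent{\bf Theorem B} ({\it cf.} Theorems \ref{thmSmooth} and \ref{thmSing}).
{\it Let $Y$ be a smooth variety. An element $\alpha\in\Omega^0(Y)$ is the class of a projective birational morphism from a smooth variety if and only if $\alpha$ maps to $1$ in $K^0(Y)$ and $\kappa(\alpha)$ is effective.

If $Z$ is any variety and $\psi:Y\to Z$ is a resolution that is minimal in codimension two, then the classes of the resolutions of $Z$ are exactly the elements $\psi_*\alpha$ with $\alpha$ as above.}
\medskip

For a Schubert variety in a Grassmannian this gives an explicit list of the classes of all resolutions (Corollary \ref{corAll}).

The condition in $K$-theory is known to be necessary: connective $K$-theory is the universal birationally invariant theory \cite[Theorem 4.3.9]{LM}. That result concerns sums and \emph{differences} of blow-up classes, whereas a morphism allows no blow-downs. The main step here is to show that, in codimension at least $3$, the effect of blowing up can be cancelled by blowing up further (Theorem \ref{thmLocal}). Blow-ups inside exceptional divisors, combined with a semigroup argument, have been used before to adjust the Milnor number of a projective variety; see Johnston \cite{Jo} and Solomadin--Ustinovskiy \cite{SU}. We need to control all Chern numbers at once, and to do so over a base. The Laurent series calculus of Section \ref{secDet} is due to Kazarian \cite{Ka} and is used in the form given in \cite{HIMN,HM}.

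\smallskip
\textit{Notations and conventions:} The ground field $\bfk$ has characteristic $0$, and varieties are integral and quasi-projective. A \emph{resolution} of a variety $Z$ is a projective birational morphism $Y\to Z$ with $Y$ smooth. We allow $Z$ to be smooth, and we do not require an isomorphism over the smooth locus; $Y_\lambda\to X_\lambda$ does not have this property in general. Pullbacks of bundles are not indicated, and $0\in\NN$.

\section{Preliminaries on algebraic cobordism}

\subsection{The Lazard ring and the Todd ideal}
We grade the Lazard ring $\LL=\Omega_*(\Spec\bfk)$ by dimension. For a projective scheme $C$ we write $\int_C:\Omega_*(C)\to\LL$ for the pushforward. We use the following facts from \cite{LM}.

\begin{enumerate}[(a)]
\item If $T\subset Z$ is closed, then $\Omega_*(T)\to\Omega_*(Z)\to\Omega_*(Z\setminus T)\to0$ is exact.
\item One has $\Omega_*(Z)/\LL_{>0}\Omega_*(Z)=\CH_*(Z)$. Hence homogeneous lifts of generators of $\CH_*(Z)$ generate $\Omega_*(Z)$ over $\LL$, and likewise with rational coefficients.
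\item Elements of $\LL$ are determined by their Chern numbers. The ring $\LL$ is generated by projective spaces and Milnor hypersurfaces, all of which are rational. The Milnor number $s_m$ vanishes on decomposable elements of $\LL_m$, and any sequence of elements of $\LL_m$ with $s_m\ne0$, one for each $m\geq 1$, freely generates $\LL\otimes\QQ$.
\end{enumerate}

The universal formal group law is $F(u,v)=u+v-\beta uv+\gamma uv(u+v)+\cdots$, and we write $u-_Fv$ for formal subtraction. Let $I$ be the kernel of the Todd genus $\LL\to\ZZ[\beta]$, $[M]\mapsto\chi(O_M)\beta^{\dim M}$. Then $I_0=I_1=0$, $I_2=\ZZ\gamma$, and $F\equiv u+v-\beta uv$ modulo $I$.

\subsection{Segre classes}
Define $P$ by $z-_Fx=(z-x)P(z,x)$. Substituting $w=z-_Fx$ in $z=F(x,w)$ gives
\begin{equation}\label{eqP}
P(z,x)^{-1}=1-\beta x+\gamma xz+(\text{terms of order}\ge3),\qquad P(z,x)^{-1}\equiv1-\beta x\pmod I.
\end{equation}
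If $V$ and $W$ have Chern roots $v_a$ and $w_b$, the relative Segre classes of \cite{HM} are given by
\begin{equation}\label{eqSegre}
\sum_{m\in\ZZ}\scS_m(V-W)z^{-m}=\Big(\sum_{i\ge0}[\PP^i]z^i\Big)\frac{\prod_b(1-w_b/z)P(z,w_b)}{\prod_a(1-v_a/z)P(z,v_a)}.
\end{equation}
Let $V$ and $W$ have ranks $p$ and $q$, and let $\pi$ be the bundle of rank one quotients $\mathcal Q$ of $V$. By \cite[Theorem 3.9]{HM},
\begin{equation}\label{eqPush}
\pi_*\big(c_1(\mathcal Q)^s\,c_q(\mathcal Q\otimes W^\vee)\big)=\scS_{q-p+1+s}(V-W)\qquad(s\ge0).
\end{equation}

\subsection{Blow-ups}
Let $C$ be a smooth closed subscheme of a smooth variety $Y$, with normal bundle $N$ of rank $k\ge2$. Put
\[
B_k(N)=\big[\PP_{\PP(N)}(O\oplus O(1))\to C\big]-\big[\PP(N\oplus O)\to C\big]\in\Omega_*(C).
\]
The double point relation \cite{LP} for the deformation to the normal cone gives
\begin{equation}\label{eqBl}
[\Bl_CY\to Y]=1+(C\hookrightarrow Y)_*B_k(N).
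\end{equation}
By \eqref{eqPush}, $B_k(N)$ is a universal power series in the Chern classes of $N$. Modulo $I$, formulas \eqref{eqP}--\eqref{eqPush} show that the class of any projective bundle with fibre $\PP^l$ is $\beta^l$. Therefore \emph{all coefficients of $B_k$ lie in $I$}.

We use weak factorisation \cite{AKMW} in the form of \cite[Theorem 1.2.1]{AT}. Let $Y'\to Y$ be a resolution of a smooth variety, and suppose that it is an isomorphism outside a closed set $T\subset Y$. Then it is the blow-up of an ideal cosupported in $T$. Moreover $Y'$ and $Y$ are joined by a chain of resolutions of $Y$ in which each step is a blow-up or a blow-down with smooth centre lying over $T$. By \eqref{eqBl},
\begin{equation}\label{eqSupp}
[Y'\to Y]-1\in I\cdot\operatorname{im}\big(\Omega_*(T)\to\Omega_*(Y)\big).
\end{equation}

Let $x_k\in I_k$, $y_k\in I_{k+1}$ and $z_k\in I_{k+2}$ be the coefficients of $1$, $c_1$ and $c_1^2$ in $B_k$. Thus $x_k=[\Bl_{pt}\PP^k]-[\PP^k]$, and $x_2=\gamma$. On a projective curve $C$ we have
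\begin{equation}\label{eqCurve}
\int_CB_k(N)=[C]x_k+(\deg N)y_k.
\end{equation}
If $D$ is a divisor on a projective surface $C$, then $\int_Cc_1(O(-D))=\frac12(D\cdot K_C-D^2)\beta$ by Riemann--Roch. Setting $w_{k+2}=z_k-\frac12\beta y_k$, we get
\begin{equation}\label{eqSurf}
\int_CB_k\big(O(-D)\oplus O^{k-1}\big)=[C]x_k+\tfrac12(D\cdot K_C)\,\beta y_k+(D^2)\,w_{k+2}.
\end{equation}

\begin{lem}\label{lemNumbers}
\begin{enumerate}[(i)]
\item We have $\LL\otimes\QQ=\QQ[\beta,x_2,x_3,\dots]$, and the $x_k$ generate the ideal $I\otimes\QQ$.
\item We have $y_2=x_3-\beta x_2$, and $y_3$ is a nonzero rational multiple of $\beta y_2$.
\item For $m\ge4$ we have $s_m(w_m)\ne0$.
\item The signature vanishes on $\beta$ and $w_4$, and equals $-1$ on $x_2$ and $x_4$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $C$ be smooth and projective of dimension $j$, let $N=L\oplus O^{k-1}$, and put $m=j+k$. Blow up the zero section of $\PP(N\oplus O)$, and let $\mathcal E$ be the exceptional divisor. In $K$-theory the tangent bundle changes by $N(-\mathcal E)+O(\mathcal E)-N-O$. Let $\nu$ and $\varepsilon$ be the Chow classes of $L$ and $\mathcal E$. The Milnor number changes by the degree of
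\[
(\nu-\varepsilon)^m-\nu^m+(k-1+(-1)^m)(-\varepsilon)^m.
\]
For $i\le j$ we have $\deg\nu^i(-\varepsilon)^{m-i}=-(-1)^{j-i}\deg_C\nu^j$, and $\nu^i=0$ for $i>j$. Hence
\[
s_m\Big(\int_CB_k(N)\Big)=-\Big[\binom{m-1}{j}+(-1)^j\big(k-1+(-1)^m\big)\Big]\deg_C\nu^j.
\]
The case $j=0$ gives $s_m(x_m)=-(m+(-1)^m)\neq0$, which proves (i). The case $j=2$ proves (iii). The case $j=1$ gives $s_3(y_2)=-2=s_3(x_3)$ and $s_4(y_3)=0$.

Let $\theta$ be the Hirzebruch genus with $\theta(\PP^l)=1+q+\dots+q^l$; at $q=-1$ it is the signature. It is multiplicative in projective bundles, so $\theta(\int_CB_k(N))=(q+\dots+q^{k-1})\theta(C)$ for all $N$. Hence $\theta(x_k)=q+\dots+q^{k-1}$ and $\theta(y_k)=\theta(w_{k+2})=0$. This proves (iv).

Now expand $y_2$ in the basis $x_3,\beta x_2$, and $y_3$ in the basis $x_4,x_2^2,\beta x_3,\beta^2x_2$. The values of the Milnor number and of $\theta$ force $y_2=x_3-\beta x_2$ and $y_3\in\QQ\beta y_2$. Finally, blowing up a rational curve in a fourfold changes the Chern number $c_1^4$ by
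\[
-32c_1\varepsilon^3+16\varepsilon^4=-32(\deg N+2)+16\deg N.
\]
This depends on $\deg N$, so $y_3\ne0$ by \eqref{eqCurve}.
\end{proof}

\section{Cobordism classes of resolutions}

We first study modifications of a single point (Theorem \ref{thmLocal}). We then spread them along subvarieties to prove Theorem B.

\subsection{Punctual resolutions}
\begin{defn}
A resolution $M\to\PP^m$ is \emph{punctual} if it is an isomorphism away from the origin $o\in\Aff^m$. Its \emph{defect} is $[M]-[\PP^m]\in I_m$. We write $S_m\subset I_m$ for the additive monoid generated by all defects.
\end{defn}

\begin{thm}\label{thmLocal}
For $m\ge3$ we have $S_m=I_m$.
\end{thm}

The proof needs a large supply of centres inside punctual resolutions.

\begin{defn}
A vector bundle $N$ on a smooth variety $R$ is \emph{admissible} if $N=O(-D)\oplus N'$, where $D$ is an effective divisor, $R\setminus D$ is isomorphic to an open subset of an affine space, and $N'$ is trivial on $R\setminus D$. We allow $D=0$ and $N'=0$.
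\end{defn}

\begin{lem}\label{lemEmbed}
Let $V$ be the total space of an admissible bundle, and let $m=\dim V\ge2$. Then $V$ is an open subset of a punctual resolution of $\PP^m$, with the zero section lying over $o$.
\end{lem}
\begin{proof}
Let $f$ be the regular function on $V$ given by $N\to O(-D)\subset O$. It vanishes on the zero section. The open set $V_f=\{f\ne0\}$ is the product of $R\setminus D$, an affine space and $\mathbb G_m$, with $f$ as the coordinate on $\mathbb G_m$. So there is an open immersion $(g_1,\dots,g_{m-1},f):V_f\to\Aff^m$. For large $l$, the functions $f^lg_i$ extend to $V$ and vanish on $\{f=0\}$. Then
\[
\rho=(f^lg_1,\dots,f^lg_{m-1},f):V\to\Aff^m
\]
is an open immersion on $V_f$ and sends $\{f=0\}$ to $o$.

Since $\rho$ is quasi-projective and birational, $V$ is an open subset of $\Bl_{\mathfrak a}\Aff^m$ for some ideal $\mathfrak a$ \cite[II.7.17]{Ha}. After removing a common factor, we may assume that the zero set of $\mathfrak a$ has codimension at least $2$. The ideal $\mathfrak aO_V$ is invertible, so it is trivial on $V_f$. It therefore contains $\mathfrak m^sO_V$ for large $s$, where $\mathfrak m$ is the ideal of $o$.

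Put $\mathfrak b=\mathfrak a+\mathfrak m^s$. Then $\mathfrak bO_V=\mathfrak aO_V$, so $\rho$ lifts to $V\to\Bl_{\mathfrak b}\Aff^m$. The generators of $\mathfrak a$ already define an immersion of $V$ into a projective space over $\Aff^m$, and adding further generators preserves this property. So the lift is an immersion. Being birational, it is an open immersion. As $\mathfrak b$ is cosupported at $o$, it remains to resolve $\Bl_{\mathfrak b}\PP^m$ without changing its smooth locus.
\end{proof}

\begin{lem}\label{lemGroup}
The monoid $S_m$ generates $I_m$ as a group.
\end{lem}
\begin{proof}
Let $\Gamma$ be the group generated by $S_m$. We first claim that $\int_RB_k(N)\in\Gamma$ whenever $R$ is a smooth projective rational variety of dimension $m-k$ and $N=L_1\oplus\dots\oplus L_k$ is a sum of $k\ge2$ line bundles.

If $N$ is admissible, embed its total space by Lemma \ref{lemEmbed} and blow up the zero section. By \eqref{eqBl}, $\int_RB_k(N)$ is a difference of two defects.

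In general, choose an affine open subset of $R$ that is open in an affine space and trivialises every $L_i$. Its complement is a reduced divisor $D$. The bundle $L_1(-aD)\oplus L_2\oplus\dots\oplus L_k$ is admissible for $a\gg0$. The corresponding element of $I_m$ is a polynomial function of $a$, because its Chern numbers are. By finite differences, its value at $a=0$ is an integral combination of its values at large $a$. The claim follows.

Write $B_k=\sum_{\mathbf i\in\NN^k}b_{k,\mathbf i}\,\nu^{\mathbf i}$ in terms of Chern roots. Let $M$ be smooth, projective and rational. On $R=M\times\PP^{i_1}\times\dots\times\PP^{i_k}$, take for $N$ the sum of the $k$ hyperplane bundles. Then
\[
\int_RB_k(N)=[M]\sum_{\mathbf h\le\mathbf i}b_{k,\mathbf h}\,[\PP^{i_1-h_1}]\cdots[\PP^{i_k-h_k}].
\]
By induction on $|\mathbf i|$, every product $[M]b_{k,\mathbf i}$ of degree $m$ lies in $\Gamma$. By fact (c), $\Gamma$ contains the degree $m$ part of the ideal generated by the $b_{k,\mathbf i}$.

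This ideal is $I$. Indeed, by (c) an element of $I_m$ is an integral combination of differences $[M]-[\PP^m]$ with $M$ rational. By weak factorisation, each such difference is a signed sum of elements $\int_CB_k(N)$.
\end{proof}

\begin{lem}\label{lemFamily}
Let $\ell$ be a linear form on $I_m\otimes\RR$ that is nonnegative on $S_m$. Let $R$ be a variety with a smooth projective morphism onto an open subset of $\Aff^1$, and let $C$ be the fibre over a rational point. If $N$ is an admissible bundle on $R$ of rank $k-1$, and $\dim C+k=m$, then
\[
\ell\Big(\int_CB_k(N\oplus O)\Big)\ge0.
\]
In particular, this holds for an admissible bundle $N$ on a smooth projective variety $C$.
\end{lem}
\begin{proof}
Embed the total space of $N$ in a punctual resolution, of defect $\delta$ say. The fibres over rational points form an infinite family of disjoint smooth projective subschemes lying over $o$. Each has normal bundle $N\oplus O$. They all give the same element $b=\int_CB_k(N\oplus O)$, since Chern numbers are constant in families. Blowing up $a$ of them shows that $\delta+ab\in S_m$ for all $a\in\NN$. Hence $\ell(b)\ge0$. For the last assertion take $R=C\times\Aff^1$.
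\end{proof}

\begin{proof}[Proof of Theorem \ref{thmLocal}]
We use induction on $m\ge3$. It is enough to prove that every linear form $\ell$ on $I_m\otimes\RR$ that is nonnegative on $S_m$ is zero. Indeed, the convex cone spanned by $S_m$ is then all of $I_m\otimes\RR$. For $s\in S_m$, it follows that $-s$ is a nonnegative rational combination of elements of $S_m$. So $-as\in S_m$ for some $a\ge1$, and $-s=-as+(a-1)s\in S_m$. Thus $S_m$ is a group, and Lemma \ref{lemGroup} applies.

\smallskip
\emph{Step 1: products.} Let $j+k=m$ with $j,k\ge2$, and let $\delta$ be the defect of a punctual resolution of $\PP^j$. Perform this modification at $a$ distinct rational points of a hyperplane $H\subset\PP^j$, obtaining $C_a\to\PP^j$. Weak factorisation at each point and \eqref{eqBl} give $[C_a\to\PP^j]=1+a\delta[pt]$. The pullback of $N=O(-H)\oplus O^{k-2}$ to $C_a$ is admissible, and the projection formula gives
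\[
\int_{C_a}B_k(N\oplus O)=\int_{\PP^j}B_k(N\oplus O)+a\,\delta x_k.
\]
Applying Lemma \ref{lemFamily} and letting $a\to\infty$, we obtain
\begin{equation}\label{eqStep1}
\ell(\delta x_k)\ge0\qquad\text{for all }\delta\in S_j.
\end{equation}
If $m\ge5$, a monomial of degree $m$ in $\beta,x_2,x_3,\dots$ with at least two factors $x_i$ can be written as $\delta x_k$ with $\delta\in I_j$ and $j\ge3$. By induction, $\delta$ and $-\delta$ both lie in $S_j$. Hence \emph{$\ell$ vanishes on $I^2$ when $m\ge5$}.

\smallskip
\emph{Step 2: surfaces.} Let $m\ge4$. We apply Lemma \ref{lemFamily} to $N=O(-D)\oplus O^{m-4}$ in two cases. In the first, $C=\PP^2$ and $D=aH$ for a line $H$. In the second, $C$ is the blow-up of $\PP^2$ at a point of $H$, with exceptional curve $\mathcal E$, and $D$ is the total transform of $H$ plus $a\mathcal E$. Then $D^2$ equals $a^2$ and $1-a^2$ respectively, while $D\cdot K_C$ is linear in $a$. Letting $a\to\infty$ in \eqref{eqSurf} gives
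\begin{equation}\label{eqStep2}
\ell(w_m)=0.
\end{equation}

\emph{Step 3: hypersurfaces.} For $j\ge0$ and $a\ge1$, consider
\[
R=\{\xi_1^a+\dots+\xi_{j+1}^a=t\,\xi_0^a\}\subset\PP^{j+1}\times\mathbb G_m,\qquad D=R\cap\{\xi_0=0\},
\]
where $t$ is the coordinate on $\mathbb G_m$. The variety $R$ is smooth and projective over $\mathbb G_m$, and $R\setminus D$ is open in $\Aff^{j+1}$. We use three kinds of admissible bundles of rank $k-1$. Each is listed together with an element $q_0\in I$:
\begin{enumerate}[(1)]
\item $O(-D)\oplus O^{k-2}$ on $R$, for $k\ge2$, with $q_0=x_k$;
\item $O(-D)\otimes O_{\PP^1}(-1)$ on $R\times\PP^1$, for $k=2$, with $q_0=\beta x_2-y_2$;
\item $\big(O(-D)\otimes O_{\PP^1}(-1)\big)\oplus O_{\PP^1}(n+1)\oplus O^{k-3}$ on $R\times\PP^1$, for $k\ge3$ and $n\in\ZZ$, with $q_0=\beta x_k+ny_k$.
\end{enumerate}
In each case we choose $j$ so that $\beta^jq_0$ has degree $m$.

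Let $H_a^i$ denote a smooth hypersurface of degree $a$ and dimension $i$. Expand $B_k(N\oplus O)$ in powers of the hyperplane class of the fibre $H_a^j$ of $R$, integrating over $\PP^1$ in cases (2) and (3). The element in Lemma \ref{lemFamily} becomes
\[
\sum_{i=0}^jq_i\,[H_a^{j-i}],
\]
where the $q_i\in I$ do not depend on $a$. By \eqref{eqCurve}, $q_0$ is the element listed above. We also have
\[
[H_a^i]\equiv\Big(1+(-1)^i\binom{a-1}{i+1}\Big)\beta^i\pmod{I_i}.
\]
If $j\le1$, these congruences are equalities. If $m\ge5$, the errors contribute elements of $I^2$, on which $\ell$ vanishes. Dividing by $a^{j+1}$ and letting $a\to\infty$, we get
\begin{equation}\label{eqStep3}
(-1)^j\ell(\beta^jq_0)\ge0\qquad\text{whenever }j\le1\text{ or }m\ge5.
\end{equation}

\emph{Step 4: conclusion.} Let $m=3$. Cases (1) and (2) of \eqref{eqStep3} give $\ell(x_3)\ge0$, $\ell(\beta x_2)\le0$ and $\ell(\beta x_2-y_2)\ge0$. By Lemma \ref{lemNumbers}(ii),
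\[
0\le\ell(x_3)\le2\ell(\beta x_2)\le0,
\]
so $\ell=0$.

Let $m\ge4$ and $3\le k\le m-1$. Then \eqref{eqStep3} applies in cases (1) and (3), and gives
\[
(-1)^{m-k}\ell(\beta^{m-k}x_k)\ge0,\qquad(-1)^{m-k-1}\ell\big(\beta^{m-k}x_k+n\beta^{m-k-1}y_k\big)\ge0\quad(n\in\ZZ).
\]
So $\ell$ vanishes on $\beta^{m-k}x_k$ and on $\beta^{m-k-1}y_k$. Taking $k=3$ and using Lemma \ref{lemNumbers}(ii), we see that it vanishes on $\beta^{m-2}x_2$ too.

If $m\ge5$, we have shown that $\ell$ vanishes on every monomial in $I_m$ other than $x_m$. So $\ell$ is a multiple of $s_m$, and it is zero by \eqref{eqStep2} and Lemma \ref{lemNumbers}(iii).

If $m=4$, then $\ell$ vanishes on $\beta x_3$, $\beta^2x_2$ and $w_4$. By Lemma \ref{lemNumbers}, these span the kernel of the signature in the four-dimensional space $I_4\otimes\RR$. So $\ell$ is a multiple of the signature. Now $\ell(x_4)\ge0$ because $x_4\in S_4$, and $\ell(x_2^2)\ge0$ by \eqref{eqStep1}. The signatures of $x_4$ and $x_2^2$ are $-1$ and $1$, so $\ell=0$.
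\end{proof}

\subsection{Spreading along a subvariety}
For a variety $Z$ of dimension $n$, put
\[
J^m(Z)=\sum_{l\ge m}I_l\cdot\Omega_{n-l}(Z)\subset\Omega_n(Z).
\]
Then $J^2(Z)$ is the degree $n$ part of $I\Omega_*(Z)$, and $J^{n+1}(Z)=0$. Pushforward along a resolution preserves this filtration. Fact (b) has two consequences. First, if $T\subset Z$ is closed of codimension at least $m$, the degree $n$ part of $I\Omega_*(T)$ maps into $J^m(Z)$. Second, multiplication induces a surjection
\begin{equation}\label{eqGr}
I_m\otimes\CH_{n-m}(Z)\longrightarrow J^m(Z)/J^{m+1}(Z),
\end{equation}
which we write as $\delta\otimes\zeta\mapsto\delta\cdot\zeta$.

\begin{lem}\label{lemLift}
Let $f:Y'\to Y$ be a resolution of a smooth variety. Every subvariety $W\subset Y$ is the birational image of a subvariety of $Y'$. In particular, $f_*:\Omega_*(f^{-1}T)\to\Omega_*(T)$ is surjective for every closed $T\subset Y$.
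\end{lem}
\begin{proof}
A regular system of parameters of $O_{Y,W}$ defines a lexicographic valuation of $\bfk(Y)$, with centre $W$ and residue field $\bfk(W)$. Its centre on $Y'$ is the required subvariety. The last assertion follows from (b).
\end{proof}

\begin{lem}\label{lemSpread}
Let $W$ be a subvariety of codimension $m\ge2$ of a smooth variety $Y$, and let $\delta$ be the defect of a punctual resolution of $\PP^m$. There is a resolution $Y'\to Y$ that is an isomorphism outside $W$ and satisfies
\[
[Y'\to Y]\equiv1+\delta\cdot[W]\pmod{J^{m+1}(Y)}.
\]
\end{lem}
\begin{proof}
Choose an open set $Y^\circ$ meeting $W$, and a smooth morphism $g:Y^\circ\to\Aff^m$ whose fibre over $o$ is $W^\circ=W\cap Y^\circ$. The closed set $T=W\setminus W^\circ$ has codimension at least $m+1$ in $Y$.

A punctual resolution $M$ is the blow-up of an ideal cosupported at $o$. Pull this ideal back by $g$, extend it by the unit ideal off $W$, and blow it up. This gives a resolution $Y_M$ of $Y\setminus T$. By an \emph{extension} of $M$ we mean a resolution of $Y$ that restricts to $Y_M$. Extensions exist by resolution of singularities.

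Any two extensions of $M$ are dominated by a third one. By \eqref{eqSupp}, their classes agree modulo $J^{m+1}(Y)$. Call the common value $\epsilon(M)$; note that $\epsilon(\PP^m)=1$. By weak factorisation it suffices to prove that
\[
\epsilon(\Bl_CM)-\epsilon(M)=\Big(\int_CB_k(N)\Big)\cdot[W]
\]
for every smooth centre $C\subset M$ lying over $o$, with normal bundle $N$ of rank $k$.

The preimage of $C$ in $Y_M$ is $W^\circ\times C$, and its normal bundle is the pullback of $N$. By embedded resolution, we can choose an extension $Y'$ of $M$ in which the closure $\overline C$ of $W^\circ\times C$ is smooth. Let $\overline N$ be its normal bundle and $p:\overline C\to W$ the projection. Since $\Bl_{\overline C}Y'$ is an extension of $\Bl_CM$, the left hand side is the image of $p_*B_k(\overline N)$.

Let $\widetilde W\to W$ be a resolution that is an isomorphism over $W^\circ$. For each monomial $\mu$ in Chern classes, the element
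\[
p_*\mu(\overline N)-\Big(\int_C\mu(N)\Big)[\widetilde W\to W]
\]
restricts to zero on $W^\circ$. By (a) it comes from $\Omega_*(T)$. As the coefficients of $B_k$ lie in $I$, the total error lies in $J^{m+1}(Y)$.
\end{proof}

\subsection{The criterion}
Let $Y$ be smooth of dimension $n$. By Dai and Levine \cite{DL}, $\Omega^*\otimes_\LL\ZZ[\beta]$ is connective $K$-theory, and its part of degree zero is $K^0$. Thus $\alpha\in\Omega^0(Y)$ maps to $1\in K^0(Y)$ if and only if $\alpha-1\in J^2(Y)$.

The map $\kappa$ of \eqref{eqKappa} is well defined by the construction of the Landweber--Novikov operations \cite[Example 4.1.25]{LM}, and $\kappa(1)=0$. Consider a product $[M][g:W\to Y]$ of dimension $n$. Its image under $\kappa$ is zero if $\dim M\ge3$, and is $-(K_M^2)\,g_*[W]$ if $\dim M=2$. The Chern number $c_1^2$ of $\gamma$ is $8-9=-1$. So $\kappa$ vanishes on $J^3(Y)$, and $\kappa(\gamma\cdot\zeta)=\zeta$. Together with \eqref{eqGr}, this shows that
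\begin{equation}\label{eqJ2}
\alpha\equiv1+\gamma\cdot\kappa(\alpha)\pmod{J^3(Y)}\qquad\text{for all }\alpha\in1+J^2(Y).
\end{equation}

\begin{thm}\label{thmSmooth}
Let $Y$ be a smooth variety. An element $\alpha\in\Omega^0(Y)$ is the class of a resolution $Y'\to Y$ if and only if $\alpha-1\in J^2(Y)$ and $\kappa(\alpha)$ is the class of an effective cycle, possibly zero. If moreover $\kappa(\alpha)=0$, the resolution can be chosen to be an isomorphism outside a subset of codimension at least $3$ in $Y$.
\end{thm}
\begin{proof}
Let $\alpha=[Y'\to Y]$. Then $\alpha-1\in J^2(Y)$ by \eqref{eqSupp}. A proper birational morphism of regular two-dimensional schemes is a composite of blow-ups of closed points \cite[Theorem 4.1]{Li}. Apply this over the local rings of $Y$ of dimension two. After removing a subset of codimension at least $3$ from $Y$, which does not change $\CH^2(Y)$, the morphism $Y'\to Y$ becomes a composite of blow-ups with smooth centres of codimension $2$. Since $x_2=\gamma$, formula \eqref{eqBl} shows that $\kappa(\alpha)$ is the sum of the pushforwards of these centres. So it is effective.

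For the converse, let $f:Y'\to Y$ be any resolution, $W\subset Y$ a subvariety of codimension $m\geq 2$, and $\delta$ a defect in $I_m$. Lift $W$ to $Y'$ by Lemma \ref{lemLift}, and apply Lemma \ref{lemSpread} to the lift. We obtain a resolution $Y''\to Y'$, which is an isomorphism outside $f^{-1}(W)$, such that
\[
[Y''\to Y]\equiv[Y'\to Y]+\delta\cdot[W]\pmod{J^{m+1}(Y)}.
\]
Start with $Y'=Y$. Apply this operation with $m=2$ and $\delta=\gamma$ to the components of an effective cycle representing $\kappa(\alpha)$, each as many times as its multiplicity. No operation is needed if $\kappa(\alpha)=0$. By \eqref{eqJ2}, the resulting class is congruent to $\alpha$ modulo $J^3(Y)$.

Now let $m\ge3$ and suppose that $\alpha-[Y'\to Y]\in J^m(Y)$. By \eqref{eqGr} and Theorem \ref{thmLocal}, this difference is congruent modulo $J^{m+1}(Y)$ to a finite sum of terms $\delta\cdot[W]$, where each $\delta$ is a defect. Finitely many further operations therefore put the difference in $J^{m+1}(Y)$. The process ends because $J^{n+1}(Y)=0$.
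\end{proof}

We say that a resolution $Y\to Z$ is \emph{minimal in codimension two} if every resolution of $Z$ factors through $Y$ over the complement of some closed subset of $Z$ of codimension at least $3$.

Such resolutions exist. If $Z$ is smooth in codimension two, any resolution that is an isomorphism over the smooth locus will do. In general, the normalisation of $Z$ has finitely many singular points of codimension two. The minimal desingularisation of each of their local rings \cite[Corollary 27.3]{Li} is the blow-up of an ideal that is primary to the maximal ideal. One extends these ideals, blows up their product, and resolves the remaining singularities.

\begin{thm}\label{thmSing}
Let $\psi:Y\to Z$ be a resolution that is minimal in codimension two. The classes in $\Omega_*(Z)$ of the resolutions of $Z$ are exactly the elements $\psi_*\alpha$, where $\alpha\in1+J^2(Y)$ and $\kappa(\alpha)$ is effective.
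\end{thm}
\begin{proof}
By Theorem \ref{thmSmooth}, it suffices to show that every resolution $Y_1\to Z$ has the same class as a resolution that factors through $Y$. Choose a closed set $T\subset Z$ of codimension at least $3$ such that $Y_1$ maps to $Y$ over $Z\setminus T$. Resolving the closure of the graph gives a resolution $\psi_2:Y_2\to Z$ that dominates $Y$ and $Y_1$ and agrees with $Y_1$ over $Z\setminus T$.

Apply \eqref{eqSupp} and Lemma \ref{lemLift} to $Y_2\to Y_1$. We get $[Y_1\to Z]=\psi_{2*}(1+\epsilon)$, with $\epsilon$ in the image of $I\Omega_*(\psi_2^{-1}T)$. By (b) we can write
\[
\epsilon=\sum_in_i\,\gamma\,[\widetilde W_i\to Y_2]+\epsilon',\qquad n_i\in\ZZ,\quad\epsilon'\in J^3(Y_2),
\]
where the $\widetilde W_i$ are resolutions of subvarieties of codimension two in $Y_2$ lying over $T$.

Each $\gamma[\widetilde W_i\to Z]$ comes from $I\Omega_*(T)$, so it lies in $J^3(Z)$. The map $\psi_{2*}$ is surjective on rational Chow groups, and hence on $\Omega_*\otimes\QQ$ by (b). So a positive multiple of $\gamma[\widetilde W_i\to Z]$ lies in $\psi_{2*}J^3(Y_2)$. By changing $\epsilon'$, we can therefore make all $n_i$ nonnegative without changing $\psi_{2*}\epsilon$. Then $1+\epsilon$ is the class of a resolution of $Y_2$, by Theorem \ref{thmSmooth}.
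\end{proof}

\section{Degeneracy loci and the determinantal formula}\label{secDet}

We treat Grassmannian and vexillary loci together. Let $G$ be a smooth variety carrying vector bundles and maps
\[
U_1\subset\dots\subset U_r\longrightarrow Q_1\twoheadrightarrow\dots\twoheadrightarrow Q_r,
\]
where $U_i$ has rank $p_i\ge i$ and $Q_i$ has rank $q_i$. Put $\lambda_i=q_i-p_i+i$ and $\scS(i)=\scS((U_i-Q_i)^\vee)$. Let $Z\subset G$ be the locus where $\dim\ker(U_i\to Q_i)\ge i$ for all $i$.

Set $Y^{(0)}=G$ and $D_0=0$. Over $Y^{(j-1)}$, form the bundle $\PP(U_j/D_{j-1})$ of lines $D_j/D_{j-1}$, and let $Y^{(j)}$ be the zero scheme in it of the map $D_j/D_{j-1}\to Q_j$. We assume that
\begin{itemize}
\item[$(*)$] each $Y^{(j)}$ is a smooth variety of dimension $\dim G-\lambda_1-\dots-\lambda_j$, and $Y=Y^{(r)}$ maps birationally onto $Z$.
\end{itemize}
For $G=\Gr_d(E)$, $U_i=U$ and $Q_i=F_{\lambda_i-i+d}$, condition $(*)$ holds with $Z=X_\lambda$ and $Y=Y_\lambda$. It also holds for vexillary Schubert varieties in flag bundles, where $Y$ is, up to duality, the resolution used in \cite[Section 4.1]{HM2}. In both cases each $Y^{(j)}$ is a tower of Grassmann bundles over $X$.

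Write $\psi:Y\to G$ for the projection and $\tau_i=c_1((D_i/D_{i-1})^\vee)$. We give the variables $t_1,\dots,t_r$ degree $1$ and $\LL_l$ degree $-l$. On homogeneous Laurent series over $\LL$ with exponents bounded below, define an $\LL$-linear map to $\Omega^*(G)$ by
\[
\phi(t_1^{s_1}\cdots t_r^{s_r})=\scS_{s_1}(1)\cdots\scS_{s_r}(r).
\]
The sums involved are finite, because $\scS_s(i)=0$ for $s>\dim G$. The next lemma is the computation of \cite[Lemma 4.6 and Theorem 4.7]{HM}, with an extra factor $h$.

\begin{lem}\label{lemGysin}
For every homogeneous power series $h\in\LL[[t_1,\dots,t_r]]$, we have
\[
\psi_*h(\tau_1,\dots,\tau_r)=\phi\Big(h\,t_1^{\lambda_1}\cdots t_r^{\lambda_r}\prod_{i<j}(1-t_i/t_j)P(t_j,t_i)\Big).
\]
\end{lem}
\begin{proof}
On series with no negative powers of $t_1,\dots,t_{j-1}$, define $\phi_j$ with values in $\Omega^*(Y^{(j-1)})$ by
\[
\phi_j(t_1^{s_1}\cdots t_r^{s_r})=\tau_1^{s_1}\cdots\tau_{j-1}^{s_{j-1}}\,\scS_{s_j}(j)\cdots\scS_{s_r}(r).
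\]
Let $\pi_j:Y^{(j)}\to Y^{(j-1)}$ be the projection. By $(*)$, the class of $Y^{(j)}$ in the projective bundle is the top Chern class of $(D_j/D_{j-1})^\vee\otimes Q_j$. For $s\ge0$, formula \eqref{eqPush} gives
\[
\pi_{j*}\tau_j^s=\scS_{\lambda_j+s}\big((U_j-Q_j)^\vee-D_{j-1}^\vee\big).
\]
By \eqref{eqSegre}, subtracting $D_{j-1}^\vee$ multiplies the Segre series by $\prod_{i<j}(1-\tau_i/z)P(z,\tau_i)$. The projection formula then yields
\[
\pi_{j*}\phi_{j+1}(f)=\phi_j\Big(f\,t_j^{\lambda_j}\prod_{i<j}(1-t_i/t_j)P(t_j,t_i)\Big)
\]
for every $f$ in the domain of $\phi_{j+1}$. Apply this for $j=r,\dots,1$, starting from $f=h$.
\end{proof}

Define $\calG_m(i)$ by \eqref{eqG}. For $\epsilon\in\{0,1\}$, put
\[
\calD_\epsilon=\det\Big(\calG_{\lambda_i+j-i}(i)+\epsilon\,\delta_{j,r-1}\,\gamma\,\calG_{\lambda_i+j-i+2}(i)\Big)_{1\le i,j\le r}.
\]

\begin{prop}\label{propAlpha}
We have $\calD_\epsilon=\psi_*\alpha_\epsilon$ for an element $\alpha_\epsilon\in1+J^2(Y)$ with $\kappa(\alpha_\epsilon)=(1-\epsilon)\,c_2(D_r^\vee)$.
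\end{prop}
\begin{proof}
By multilinearity in the rows, $\calD_\epsilon$ is the image under $\phi$ of
\[
\prod_{i=1}^rt_i^{\lambda_i+1-i}(1-\beta t_i)^{i-r}\cdot\det\big(t_i^{j-1}+\epsilon\,\delta_{j,r-1}\,\gamma\,t_i^r\big).
\]
Let $e_2=\sum_{i<j}t_it_j$. For $r\ge2$, the alternant with exponents $(0,\dots,r-3,r,r-1)$ is $-e_2$ times the Vandermonde determinant. So for every $r$ the last determinant equals $(1-\epsilon\gamma e_2)\prod_{i<j}(t_j-t_i)$, and
\[
\calD_\epsilon=\phi\Big((1-\epsilon\gamma e_2)\,t_1^{\lambda_1}\cdots t_r^{\lambda_r}\prod_{i<j}\frac{1-t_i/t_j}{1-\beta t_i}\Big).
\]
By Lemma \ref{lemGysin}, $\calD_\epsilon=\psi_*\alpha_\epsilon$, where $\alpha_\epsilon=h_\epsilon(\tau_1,\dots,\tau_r)$ and
\[
h_\epsilon=(1-\epsilon\gamma e_2)\prod_{i<j}\frac1{(1-\beta t_i)P(t_j,t_i)}.
\]
By \eqref{eqP}, all coefficients of $h_\epsilon-1$ lie in $I$, and $h_\epsilon=1+(1-\epsilon)\gamma e_2$ up to terms of order at least $3$. Hence $\alpha_\epsilon\equiv1+(1-\epsilon)\gamma\,c_2(D_r^\vee)$ modulo $J^3(Y)$.
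\end{proof}

We can now prove the main theorem.

\begin{thm}\label{thmDet}
Assume $(*)$.
\begin{enumerate}[(i)]
\item There is a resolution $\widetilde Y\to Y$ with $[\widetilde Y\to G]=\calD_1$. It is an isomorphism outside a subset of codimension at least $3$ in $Y$.
\item If $U_r^\vee$ is globally generated, there is a resolution $\widetilde Y^\circ\to Y$ with $[\widetilde Y^\circ\to G]=\calD_0$.
\end{enumerate}
In particular, $\widetilde Y$ and $\widetilde Y^\circ$ are resolutions of $Z$.
\end{thm}
\begin{proof}
Since $\kappa(\alpha_1)=0$, part (i) follows from Theorem \ref{thmSmooth}. In (ii), the quotient $D_r^\vee$ of $U_r^\vee$ is globally generated. So $c_2(D_r^\vee)$ is zero if $r=1$, and otherwise it is represented by the locus where $r-1$ general sections are dependent \cite[Chapter 14]{Fu}. Thus $\kappa(\alpha_0)$ is effective, and Theorem \ref{thmSmooth} applies again.
\end{proof}

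On $\Gr_d(E)$, the bundle $U^\vee$ is a quotient of $E^\vee$. So Theorem A is a special case.

\begin{exm}
Let $\lambda=(1,1)$ and $G=\Gr_2(\bfk^4)$. Then $X_\lambda\cong\PP^2$, and $Y_\lambda$ is its blow-up at one point. Here $J^3(Y_\lambda)=0$, and $c_2(D_2^\vee)$ is the class of a point. So $\calD_1$ is the class of $Y_\lambda$, and $\calD_0$ is the class of the blow-up of $X_\lambda$ at two points.
\end{exm}

We next show that two natural strengthenings of Theorem A are false.

\begin{prop}\label{propSharp}
Let $d=2$, $e=3$ and $\lambda=(1,1)$, so that $Y_\lambda=X_\lambda=\{U=F^1\}\cong X$ is smooth.
\begin{enumerate}[(i)]
\item The determinant $\calD_0$ is the class of a resolution of $X_\lambda$ if and only if $c_2(F^1)\in\CH^2(X)$ is effective. This fails for $X=\PP^2$ and $F^1=O(1)\oplus O(-1)$.
\item There are no elements $g_{ijs}\in\LL_s$ such that
\[
[X_\lambda\to\Gr_2(E)]=\det\Big(\sum_{s\ge0}g_{ijs}\,\scS_{\lambda_i+j-i+s}(i)\Big)_{1\le i,j\le2}
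\]
for all $X$, $E$ and $F^\bullet$.
\end{enumerate}
\end{prop}
\begin{proof}
Since $X_\lambda$ is a section of $\Gr_2(E)\to X$, the map $\psi_*$ is injective. Also $D_2=F^1$. So (i) follows from Proposition \ref{propAlpha} and Theorem \ref{thmSmooth}.

The determinant in (ii) has the form $\phi(t_1A(t_1,t_2))$, where $A=\sum A_{ab}t_1^at_2^b$ is a sum of two products of a power series in $t_1$ with a power series in $t_2$.

Take $X=(\PP^l)^3$ and $E=L_1\oplus L_2\oplus L_3$, where $L_i$ is the tautological line bundle of the $i$-th factor. Put $F^2=L_1$, $F^1=L_1\oplus L_2$ and $u_i=c_1(L_i^\vee)$. Restrict the supposed identity to $X_\lambda$ and let $l\to\infty$. This gives an identity in the domain $\LL[[u_1,u_2,u_3]]$.

The left hand side restricts to $c_2(U^\vee\otimes L_3)=(u_1-_Fu_3)(u_2-_Fu_3)$. On $X_\lambda$ we have
\[
\scS(1)=\scS(L_1^\vee-L_3^\vee),\qquad\scS(2)=\scS(L_1^\vee+L_2^\vee-L_3^\vee),
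\]
and \eqref{eqPush} gives $\scS_{1+a}(1)=u_1^a(u_1-_Fu_3)$ for $a\ge0$. Cancelling $u_1-_Fu_3$, we obtain
\[
u_2-_Fu_3=\sum_{a,b\ge0}A_{ab}\,u_1^a\,\scS_b(2).
\]
Now set $u_3=u_1$. Then $\scS_b(2)$ becomes $\scS_b(L_2^\vee)=u_2^b$, and so $A(u_1,u_2)=u_2-_Fu_1$.

Finally, specialise to the formal group law $(u+v)/(1+uv)$ over $\QQ$. Then $A$ becomes $(u_2-u_1)\sum_{a\ge0}(u_1u_2)^a$, whose coefficient matrix has infinite rank. But the matrix $(A_{ab})$ has rank at most two, a contradiction.
\end{proof}

We close by listing the classes of all resolutions of a Schubert variety in $G=\Gr_d(\bfk^e)$. Below, $\mu$ runs over partitions inside the $d\times(e-d)$ rectangle. For $\mu\supset\lambda$ with $|\mu|=|\lambda|+2$, put $v_\mu=1$ if $\mu/\lambda$ consists of two boxes in one column, both in the first $r$ rows. Otherwise put $v_\mu=0$.

\begin{cor}\label{corAll}
The classes in $\Omega^*(G)$ of the resolutions of $X_\lambda$ are exactly the elements
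\[
[Y_\lambda\to G]+\sum_{\mu\supset\lambda,\ |\mu|=|\lambda|+2}n_\mu\,\gamma\,[Y_\mu\to G]+\sum_{\mu\supset\lambda,\ |\mu|\ge|\lambda|+3}c_\mu\,[Y_\mu\to G],
\]
where $n_\mu\ge-v_\mu$ are integers and $c_\mu\in I_{|\mu|-|\lambda|}$ are arbitrary.
\end{cor}
\begin{proof}
The variety $X_\lambda$ is smooth in codimension two \cite{LW}. So a resolution $Y'\to X_\lambda$ that is an isomorphism over the smooth locus is minimal in codimension two.

The group $\CH_*(X_\lambda)$ is free on the $[X_\mu]$ with $\mu\supset\lambda$, and it embeds in $\CH_*(G)$. Its effective classes are therefore the nonnegative combinations of the $[X_\mu]$. By (b), the classes of the $Y_\mu$ generate $\Omega_*(X_\lambda)$.

The fibres of $Y_\lambda\to X_\lambda$ are towers of projective bundles, so they have rational points over the residue fields. Hence pushforward from $Y_\lambda$ is surjective on Chow groups. By Lemma \ref{lemLift}, applied to a common resolution, the same holds for $Y'$. So $J^3(Y')$ maps onto $J^3(X_\lambda)$ by (b). Effective cycles of codimension two on $X_\lambda$ lift to $Y'$ by strict transform. Theorem \ref{thmSing} now shows that the classes of resolutions are the elements of
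\[
[Y'\to X_\lambda]+\sum_{\mu\supset\lambda,\ |\mu|=|\lambda|+2}\NN\,\gamma\,[Y_\mu\to X_\lambda]+J^3(X_\lambda).
\]

It remains to locate $Y_\lambda$ in this set. On the open cell of $X_\mu$, we have
\[
\dim(U\cap F^{\lambda_i-i+d})=\#\{j:\mu_j-j\ge\lambda_i-i\}.
\]
Suppose $|\mu|=|\lambda|+2$ and $i\le r$. This number equals $i$, unless $\lambda_i=\lambda_{i+1}$ and $\mu$ adds one box to each of the rows $i$ and $i+1$. In that case it equals $i+1$. So the fibre of $Y_\lambda$ over the generic point of $X_\mu$ is $\PP^1$ if $v_\mu=1$, and a point if $v_\mu=0$. Over the local ring at that point, $Y_\lambda$ is accordingly a single blow-up or an isomorphism. Thus
\[
[Y_\lambda\to X_\lambda]\equiv[Y'\to X_\lambda]+\gamma\cdot\sum_\mu v_\mu[X_\mu]\pmod{J^3(X_\lambda)},
\]
and the corollary follows.
\end{proof}

\end{document}
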